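\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{hyp}{Hypothesis}
\renewcommand{\thehyp}{H\arabic{hyp}}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Tay}{\mathcal{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Weak convergence of any order for SDEs with superlinear coefficients,\\ without monotonicity or moment thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
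\maketitle

\begin{abstract}
We study the approximation of $\EE[f(X_T)]$ for an SDE on an open subset of $\RR^d$. The coefficients are smooth, but they may grow superlinearly or be singular at the boundary, and the noise may be arbitrarily degenerate. Let $\Lambda$ be the local rate of the dynamics and $L$ its generator. Our only global assumption is a Lyapunov inequality $LV\le (C_0-\kappa\Lambda)V$, with $\kappa>0$ as small as one wishes. We prove that an explicit cubature scheme with steps of size at most $\eps/\Lambda$ has weak error $O(\eps^k)$, for any prescribed $k$ and for H\"older test functions. The expected number of steps is $O(1/\eps)$ when $V$ is bounded below, and $O(\eps^{-1}\log\frac1\eps)$ steps always suffice. For scalar equations with diffusion coefficient $\sigma x^\alpha$ and leading drift $-B_2x^{2\alpha-1}$, this gives every order for all $\alpha>1$ and $B_2>-\sigma^2/2$. We also show that the Euler scheme with the same steps can have an arbitrarily small order, and that no algorithm has a uniform polynomial rate if $\Lambda$ is replaced in the Lyapunov inequality by $\Lambda^\beta$ with $\beta<1$.

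\medskip\noindent{\it Keywords.} Stochastic differential equation, Superlinear coefficients, Weak convergence, Adaptive time step, Cubature on Wiener space, Kolmogorov equation.
\end{abstract}

\section{Introduction}

Weak convergence rates for stochastic differential equations (SDEs) with superlinear coefficients are usually proved under two quantitative assumptions. The solution must have enough moments, and the coefficients must be monotone enough for the flow to be differentiated several times. Both assumptions become stronger as the order of the scheme increases. In this paper we replace them by a single qualitative condition, which does not depend on the order.

We consider the equation
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sum_{i=1}^m\sigma_i(X_t)\,dW^i_t,\qquad X_0=x\in D,
\end{equation}
where $D\subset\RR^d$ is open, $b,\sigma_1,\dots,\sigma_m:D\to\RR^d$ are smooth and $W$ is a standard Brownian motion. The solution is defined up to its lifetime $\zeta$, and we wish to compute $\EE[f(X_T);\,T<\zeta]$.

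Under superlinear growth, the moments of the Euler scheme can diverge \cite{HJK}. Milstein and Tretyakov \cite{MT} restored weak convergence by discarding the trajectories that leave a large ball. Bossy, Jabir and Mart\'inez \cite{BJM} proved weak order one for an exponential Euler scheme applied to a class of scalar equations. In any dimension, Wang, Zhao and Zhang \cite{WZZ} obtained weak rates under the monotonicity condition
\begin{equation}\label{mon}
\langle x-y,b(x)-b(y)\rangle+\tfrac{p-1}{2}\|\sigma(x)-\sigma(y)\|^2\le C_p|x-y|^2
\end{equation}
for every $p$. Their sequel \cite{ZWZ} treats schemes of order two and needs \eqref{mon} only for one sufficiently large $p$. It also reports a loss of order when too few moments are finite. Hamaguchi and Taguchi \cite{HT} obtained rates in the L\'evy--Prokhorov metric, in particular for the $3/2$ process. Lyapunov functions were recently used to control the regularity of singular drifts in \cite{JM,J}. State-dependent time steps have been studied mainly for strong convergence \cite{LMS,FG,KL,WLCL}.

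Without monotonicity, Hutzenthaler and Jentzen \cite{HJ} obtained strong order $\frac12$ under an exponential integrability condition, whose constant has to dominate the local monotonicity constant. Some global assumption is unavoidable. Hairer, Hutzenthaler and Jentzen \cite{HHJ} found smooth bounded coefficients for which the Euler scheme has no polynomial weak rate, and lower bounds for general algorithms are given in \cite{MY}.

\subsubsection*{The motivating problem}

The model of \cite{BJM}, which comes from the description of turbulent kinetic energy, is
\begin{equation}\label{scalar}
dX_t=b(X_t)\,dt+\sigma X_t^\alpha\,dW_t,\qquad b(x)\le b(0)+B_1x-B_2x^{2\alpha-1},\qquad \alpha>1 .
\end{equation}
It does not explode when $B_2\ge-\sigma^2/2$. The rate of \cite{BJM} requires much more: for $\alpha=\frac32$ and $b(x)=-B_2x^2$, their Corollary 4.1 asks for $B_2>7\sigma^2$. One reason is that each derivative of the Kolmogorov solution is obtained by a change of measure, which uses up part of $B_2$ and requires an exponential moment of $\int_0^TX_t^{2\alpha-2}dt$. For special drifts one can instead pass to a Cox--Ingersoll--Ross process and use its affine structure \cite{Alf}, but this does not extend to general drifts or systems.

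We show that \emph{any} positive exponential moment of this kind is enough, for every order and in every dimension. For \eqref{scalar}, the condition becomes $B_2>-\sigma^2/2$. In this range the usual Lyapunov argument may give only moments of a very small positive order.

\subsubsection*{Adaptive cubature scheme}

Our scheme combines two known devices. The time step is inversely proportional to a local rate $\Lambda(x)$, which is $1+x^{2\alpha-2}$ for \eqref{scalar} with $b(0)=0$. Within a step, the Brownian motion is replaced by a random piecewise linear path, as in the methods of Kusuoka \cite{Kus}, Lyons and Victoir \cite{LV}, and Ninomiya and Victoir \cite{NV}. The standard analysis of these methods assumes vector fields with bounded derivatives. It also assumes either a smooth test function or a finite generation condition on the Lie brackets; see \cite{CL,DTV}. We assume none of these.

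\subsubsection*{Weak convergence and regularity of the Kolmogorov PDE}

The main result is Theorem \ref{thm:main}. Under its hypotheses, we only know that $u(t,x)=\EE[f(X^x_{T-t});\,T-t<\zeta]$ is H\"older continuous, with a small exponent. The classical proof of order $k$ uses $2k+2$ derivatives of $u$. The key point here is that a H\"older solution of the Kolmogorov equation has a Taylor expansion of every order along the paths of the driving vector fields, even when it has no derivative in the other directions. A cubature scheme moves only along such paths. The Euler scheme does not, and Proposition \ref{prop:lower} shows that it fails for this reason.

The paper is organized as follows. Section \ref{sec:wp} contains the hypotheses and the moment estimates. Section \ref{sec:scheme} constructs the scheme and states the results, which are applied to several models in Section \ref{sec:models}. The Kolmogorov equation is studied in Section \ref{sec:pde}, and the main theorem is proved in Section \ref{sec:proof}. The appendices contain the proofs of two technical lemmas and of the lower bounds.

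\subsection{Notation}

The horizon $T>0$ and the integer $k\ge1$ are fixed. The positive constants $c$ and $C$ may change from line to line. They never depend on the starting point or on the discretization parameters $\eps$ and $M$. We write $B$ for the closed unit ball of $\RR^d$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\sigma=(\sigma_1,\dots,\sigma_m)$. The Stratonovich vector fields and the generator of \eqref{sde} are
\[
A_0=b-\tfrac12\sum_{i=1}^m(D\sigma_i)\sigma_i,\qquad A_i=\sigma_i\quad(1\le i\le m),\qquad L=A_0+\tfrac12\sum_{i=1}^mA_i^2 .
\]
A word $I=(i_1,\dots,i_j)$ in the letters $0,\dots,m$ has weight $\|I\|=j+\#\{l:i_l=0\}$. We set $A_I=A_{i_1}\cdots A_{i_j}$, as a differential operator. The signature $S(\omega)$ of a path $\omega:[0,1]\to\RR^{1+m}$ of bounded variation has coordinates
\[
\langle S(\omega),I\rangle=\int_{0<t_1<\dots<t_j<1}d\omega^{i_1}_{t_1}\cdots d\omega^{i_j}_{t_j}.
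\]
The Stratonovich signature of $(t,W_t)$ on $[0,s]$ is denoted by $\bS_s$.

\begin{defn}
A family $(\varphi_x)_{x\in D}$ of functions on $B$ is \emph{uniformly smooth} if it is bounded in $C^j(B)$ for every $j\ge0$.
\end{defn}

\section{Strong wellposedness and moment control for SDE \eqref{sde}}\label{sec:wp}

Since the coefficients are locally Lipschitz, \eqref{sde} has a unique strong solution $X^x$ up to the lifetime $\zeta=\zeta^x$, the supremum of its exit times from compact subsets of $D$. The first hypothesis is local. It specifies a space scale $\ell(x)$ and a time scale $1/\Lambda(x)$ on which the equation has bounded smooth coefficients.

\begin{hyp}[Local scales]\label{H1}
There are smooth maps $\ell:D\to GL_d(\RR)$ and $\Lambda:D\to[1,\infty)$ such that $\chi_x(z):=x+\ell(x)z$ belongs to $D$ for all $x\in D$ and $z\in B$, and the following families are uniformly smooth:
\[
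b_x:=\frac{\ell(x)^{-1}\,b\circ\chi_x}{\Lambda(x)},\qquad
\sigma_x:=\frac{\ell(x)^{-1}\,\sigma\circ\chi_x}{\sqrt{\Lambda(x)}},\qquad
(\ell\circ\chi_x)^{-1}\ell(x),\qquad \log\frac{\Lambda\circ\chi_x}{\Lambda(x)} .
\]
\end{hyp}

\begin{hyp}[Lyapunov function]\label{H2}
There are a smooth $V:D\to(0,\infty)$ and constants $C_0\ge0$, $\kappa>0$ such that the family $\log\big(V\circ\chi_x/V(x)\big)$ is uniformly smooth and
\[
LV\le(C_0-\kappa\Lambda)V\quad\text{on }D.
\]
\end{hyp}

\begin{hyp}[Test function]\label{H3}
For some $\theta\in(0,1]$, we have $|f(x)|\le V(x)$ and $|f(\chi_x(z))-f(x)|\le V(x)|z|^\theta$ for all $x\in D$ and $z\in B$.
\end{hyp}

No relation is required between $\kappa$ and the bounds in \ref{H1}. The function $V$ may tend to zero at the boundary or at infinity, so killing and explosion are allowed. Hypothesis \ref{H2} is an analogue of the strong barriers of Ancona \cite{Anc}. By It\^o's formula, localization and Fatou's lemma, it gives
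\begin{equation}\label{expmom}
\EE\Big[V(X_t^x)\exp\Big(\kappa\int_0^t\Lambda(X^x_s)\,ds\Big);\,t<\zeta\Big]\le e^{C_0t}\,V(x).
\end{equation}

\paragraph{Local coordinates.} Let $x\in D$, $0<\mu\le1/\Lambda(x)$ and $\varrho=\sqrt{\mu\Lambda(x)}\le1$. In the variables $(s,z)$ given by
\begin{equation}\label{loc}
(s,z)\longmapsto\big(t+\mu s,\ \chi_x(\varrho z)\big),\qquad z\in B,
\end{equation}
equation \eqref{sde} has drift $\varrho\, b_x(\varrho z)$ and diffusion coefficient $\sigma_x(\varrho z)$. These are bounded in every $C^j(B)$, uniformly in $x$ and $\mu$.

\medskip
The next lemma fixes an exponent $\eta$ for the rest of the paper. Its proof, in Appendix \ref{app:A}, uses the two-point motion in the manner of \cite{Li,CHJ}, with a small exponent.

\begin{lem}\label{lem:two}
Assume \ref{H1} and \ref{H2}, and let $\theta\in(0,1]$. There are $\eta\in(0,\theta]$ and $c_0\in(0,1)$ with the following properties.
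\begin{itemize}
\item[(i)] The function $U:=V\Lambda^{\eta/2}$ satisfies $LU\le(C_0-\frac\kappa2\Lambda)U$.
\item[(ii)] Let $y=\chi_x(z)$ with $|z|<c_0$, and set $Z_t=\ell(X^x_t)^{-1}(X^y_t-X^x_t)$. Let $S$ be the first time before $\zeta^x\wedge\zeta^y$ at which $|Z|=c_0$, with $S=\infty$ if there is none. For $t\le T$ and $R=S\wedge t$, the events $\{R<\zeta^x\}$ and $\{R<\zeta^y\}$ coincide, and
\[
\EE\big[|Z_R|^\eta\,V(X^x_R);\,R<\zeta^x\big]\le e^{C_0T}|z|^\eta\,V(x).
\]
\end{itemize}
\end{lem}

\section{The adaptive cubature scheme and its rate of convergence}\label{sec:scheme}

\begin{defn}
A \emph{cubature of degree $2k+1$} is a random continuous piecewise linear path $\omega:[0,1]\to\RR^{1+m}$, taking finitely many values, such that $\omega_0=0$, $\omega^0_1=1$, and $\EE\langle S(\omega),I\rangle=\EE\langle\bS_1,I\rangle$ whenever $\|I\|\le2k+1$.
\end{defn}

Cubatures of every degree exist \cite{LV}; their paths can be taken piecewise linear by Chow's theorem \cite[Chapter 7]{FV}. For $k=1$, one may take $\omega_t=t(1,\xi)$ with $\xi$ uniform on $\{-1,1\}^m$. For $k=2$, one may take the splitting of \cite{NV}, with variables equal to $0,\sqrt3,-\sqrt3$ with probabilities $\frac23,\frac16,\frac16$.

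Let $\Phi_h(x,\omega)$ be the value at time $1$ of the solution of
\begin{equation}\label{ode}
dy_s=hA_0(y_s)\,d\omega^0_s+\sqrt h\sum_{i=1}^mA_i(y_s)\,d\omega^i_s,\qquad y_0=x .
\end{equation}
We also allow each linear piece of \eqref{ode} to be integrated by one step of a fixed explicit Runge--Kutta method of order $q\ge(2k+2)/\eta$, and we keep the notation $\Phi_h$ in that case. Both versions commute with the change of variables \eqref{loc}, under which $h$ becomes $h/\mu$. In these variables, when $h/\mu$ is small, the whole step takes place in $\frac12B$ and the two versions differ by $O((h/\mu)^{(q+1)/2})$.

Let $\omega^{(0)},\omega^{(1)},\dots$ be independent copies of $\omega$, and let $0<\eps\le\frac14$. Starting from $t_0=0$ and $\Xb_0=x$, we write $\tau_j=T-t_j$ and set
\begin{equation}\label{step}
h_j=\eps\,\min\Big\{\frac1{\Lambda(\Xb_j)},\ \tau_j\log^2\frac{eT}{\tau_j}\Big\},\qquad
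t_{j+1}=t_j+h_j,\qquad \Xb_{j+1}=\Phi_{h_j}(\Xb_j,\omega^{(j)}).
\end{equation}
The scheme stops at the index
\begin{equation}\label{stop}
N=\inf\big\{j:\ \log(eT/\tau_j)\ge\eps^{-1/4}\big\}.
\end{equation}
The second term in the minimum refines the grid near $T$, because $f$ is not smooth. It costs only $O(1/\eps)$ steps and does not depend on $\eta$. For $j<N$ we have
\begin{equation}\label{small}
h_j\,\Lambda(\Xb_j)\le\eps,\qquad h_j\le\sqrt\eps\,\tau_j\le\tau_j/2 .
\end{equation}
In particular, the scheme is well defined and stays in $D$ when $\eps$ is small. It inherits the Lyapunov property of the equation, as follows. We write $U_j=U(\Xb_j)$ and $\Lambda_j=\Lambda(\Xb_j)$, and $(\mathcal F_j)$ for the filtration of the scheme.

\begin{lem}\label{lem:scheme}
Assume \ref{H1} and \ref{H2}. For all sufficiently small $\eps$ and all integers $M\ge1$,
\begin{gather}
\EE\sum_{j<N}U_j\,h_j\big(\Lambda_j+\tau_j^{\eta/4-1}\big)\le C\,U(x),\qquad \EE[U_N;\,N<\infty]\le C\,U(x),\label{sum}\\
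\EE[U_M;\,N>M]\le C\,U(x)\,e^{-\kappa\eps M/4}.\label{tail}
\end{gather}
\end{lem}

\begin{proof}
We expand $U$ along \eqref{ode} up to weight two, in the coordinates \eqref{loc} at $\Xb_j$ with $\mu=1/\Lambda_j$. The cubature identities, Lemma \ref{lem:two}(i) and \eqref{small} give, on $\{j<N\}$,
\[
\EE[U_{j+1}|\mathcal F_j]\le U_j+h_jLU(\Xb_j)+CU_j(h_j\Lambda_j)^{3/2}\le U_j\exp\big(C_0h_j-\tfrac\kappa4h_j\Lambda_j\big)
\]
when $\eps$ is small. Set
\[
P_j=U_j\exp\big(C_0\tau_j+\tfrac4\eta\tau_j^{\eta/4}\big),\qquad d_j=\tfrac\kappa4h_j\Lambda_j+h_j\tau_j^{\eta/4-1}.
\]
By concavity of $\tau\mapsto\tau^{\eta/4}$, we have $\EE[P_{j+1}|\mathcal F_j]\le e^{-d_j}P_j$ on $\{j<N\}$. The $d_j$ are bounded, so $1-e^{-d_j}\ge c\,d_j$. Since $U_j\le P_j\le CU_j$, summation and Fatou's lemma give \eqref{sum}.

For $s\in[\tau_{j+1},\tau_j]\subset[\tau_j/2,\tau_j]$ we have $s\log^2(eT/s)\le4\tau_j\log^2(eT/\tau_j)$. Hence, on $\{N>M\}$, \eqref{step} implies
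\[
\eps M\le\sum_{j<M}h_j\Lambda_j+\sum_{j<M}\frac{h_j}{\tau_j\log^2(eT/\tau_j)}
\le\sum_{j<M}h_j\Lambda_j+4\int_0^T\frac{ds}{s\log^2(eT/s)}=\sum_{j<M}h_j\Lambda_j+4 .
\]
As $P_{j\wedge N}\exp(\sum_{i<j\wedge N}d_i)$ is a supermartingale, \eqref{tail} follows.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume \ref{H1}, \ref{H2} and \ref{H3}, and let $\omega$ be a cubature of degree $2k+1$. There are $\eps_0,C>0$ such that, for all $\eps\le\eps_0$, $x\in D$ and integers $M\ge1$,
\begin{equation}\label{rate}
\Big|\EE\big[f(X^x_T);\,T<\zeta\big]-\EE\big[f(\Xb_N);\,N\le M\big]\Big|\le C\,U(x)\big(\eps^k+e^{-\kappa\eps M/4}\big).
\end{equation}
In particular, the error is $O(\eps^k)$ with at most $M=\lceil\frac{4k}{\kappa\eps}\log\frac1\eps\rceil$ steps.

If moreover $\inf_DV>0$, then $\zeta=\infty$ and $N<\infty$ almost surely, and
\begin{equation}\label{rate2}
\big|\EE[f(X^x_T)]-\EE[f(\Xb_N)]\big|\le C\,U(x)\,\eps^k,\qquad \EE[N]\le C\,U(x)\,\eps^{-1}.
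\end{equation}
\end{theorem}

When $\inf V>0$ and $f^2\le CV$, the variance of $f(\Xb_N)$ is bounded by \eqref{sum}. Plain Monte Carlo then reaches a root mean square error $\delta$ at expected cost $O(\delta^{-2-1/k})$.

The next result shows that the Euler step cannot replace the cubature step, and that the power of $\Lambda$ in \ref{H2} cannot be lowered. Let $K\ge1$, $\beta\in(0,1]$ and $\varphi(s)=-4\cos(s/2)$, and let $g$ be smooth and supported in $[0,1]$. On $D=\RR^3$, with $T=2$, consider
\begin{equation}\label{ex}
\begin{aligned}
ds_t&=dt,\qquad\qquad dv_t=-v_t\,dt+dW_t,\\
dy_t&=\big[\varphi'(s_t)+g(s_t)+K\langle v_t\rangle^{2/\beta}\sin(y_t-\varphi(s_t))\big]dt,
\end{aligned}
\end{equation}
started at $(0,0,\varphi(0))$, and let $f=\frac12\big(1-\cos(y-\varphi(2))\big)$. Take
\[
\ell=\operatorname{diag}(1,\langle v\rangle^{-1},1),\qquad \Lambda=\langle v\rangle^{2/\beta},\qquad V=e^{v^2/2}.
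\]
Then \ref{H1}, \ref{H3} and the smoothness requirement in \ref{H2} hold, and $LV=(1-\frac12\Lambda^\beta)V$. Thus \ref{H2} holds for $\beta=1$.

\begin{prop}\label{prop:lower}
\begin{itemize}
\item[(i)] Let $\beta=1$ and $g=0$. The Euler--Maruyama scheme for \eqref{ex}, with the step sizes of \eqref{step} and the stopping rule \eqref{stop}, has weak error at least $c\,\eps^{C_*/K}$ for small $\eps$. Here $C_*$ is an absolute constant.
\item[(ii)] Let $\beta<1$ and $K=1$. There is a set $\mathcal G$ of functions $g$, bounded in every $C^j$, with the following property. Consider any algorithm, possibly adaptive and randomized, that evaluates the coefficients and their derivatives at no more than $n$ points on average. For some $g\in\mathcal G$, its mean absolute error in computing $\EE[f(X_T)]$ is at least $n^{-o(1)}$, where $o(1)$ does not depend on the algorithm.
\end{itemize}
\end{prop}

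The proof is in Appendix \ref{app:B}.

\begin{rem}
The constants in Theorem \ref{thm:main}, and the order $q$ of the ODE solver, may deteriorate as $\kappa\to0$. Hypothesis \ref{H2} compares the dissipation with the full size of the coefficients. It is not designed for conservative nonlinearities of higher degree than the damping, as in the Lorenz equation. In this respect the theorem complements \cite{HJ}.
\end{rem}

\section{Model cases}\label{sec:models}

We first return to \eqref{scalar}. Set $\gamma=2\alpha-2$ and $p_*=1+2B_2/\sigma^2$.

\begin{cor}\label{cor}
Let $\alpha>1$ and $\sigma>0$. Let $b$ be continuous on $[0,\infty)$ and smooth on $(0,\infty)$, with $b(0)\ge0$ and $|b^{(j)}(x)|\le C_jx^{1-j}(1+x^\gamma)$ for $j\ge1$. Assume that $b$ satisfies the bound in \eqref{scalar} with $B_2>-\sigma^2/2$. Then the scheme with $\Lambda(x)=1+x^\gamma+b(0)/x$ has weak error $O(\eps^k)$ and $\EE[N]=O(1/\eps)$. This holds for every bounded H\"older function $f$, and for $f(x)=x^p$ with any real $p<p_*$.
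\end{cor}

\begin{proof}
Hypothesis \ref{H1} holds on $D=(0,\infty)$ with $\ell(x)=x/2$. For $0<p<p_*$ and $r>0$,
\[
Lx^p\le p\,x^p\Big(\frac{b(0)}x+B_1-\frac{\sigma^2}2(p_*-p)x^\gamma\Big),\qquad
Lx^{-r}\le x^{-r}\Big(-r\,\frac{b(0)}x+C(1+x^\gamma)\Big).
\]
In $V=x^p+x^{-r}$, the first term dominates at infinity and the second at zero. Hence \ref{H2} holds and $\inf V>0$. For suitable $p$ and $r$, a multiple of each of the listed functions satisfies \ref{H3}.
\end{proof}

For $b(x)=-B_2x^{2\alpha-1}$, the flows of $A_1$ and $A_0$ are translations of $x^{1-\alpha}$ and $x^{2-2\alpha}$ respectively. The second order scheme is then in closed form.

\paragraph{Explosive case.} Let $b(x)=B_0+B_1x-B_2x^{2\alpha-1}$ with $B_0\ge0$ and $B_2<-\sigma^2/2$. For $0<r<-p_*$, the function $V=x^{-r}$ satisfies
\[
LV=rV\big(-B_0/x-B_1+\tfrac{\sigma^2}2(p_*+r)x^\gamma\big).
\]
So \eqref{rate} applies to the killed process, for instance with H\"older test functions of compact support. For this model, $B_2=-\sigma^2/2$ is the only value left out.

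\paragraph{Systems with critical growth.} On $D=\RR^d$, assume that $|D^jb|\le C_j\langle x\rangle^{\gamma+1-j}$ and $|D^j\sigma|\le C_j\langle x\rangle^{\gamma/2+1-j}$ for some $\gamma>0$ and all $j\ge0$. Assume also that, for large $|x|$,
\begin{equation}\label{log}
\langle x,b(x)\rangle+\tfrac12\|\sigma(x)\|^2-\frac{|\sigma(x)^{\top}x|^2}{|x|^2}\le-c|x|^{\gamma+2}.
\end{equation}
This is the condition $L\log|x|\le-c|x|^\gamma$. Take $\ell=\frac12\langle x\rangle\,\mathrm{Id}$ and $\Lambda=\langle x\rangle^\gamma$. For $V=\langle x\rangle^p$,
\[
LV=p\langle x\rangle^{p-2}\Big(\langle x,b\rangle+\tfrac12\|\sigma\|^2+\tfrac{p-2}2\,\frac{|\sigma^\top x|^2}{\langle x\rangle^2}\Big),
\]
so \ref{H2} holds for small $p>0$. Therefore \eqref{rate2} holds for all bounded H\"older functions. One example is an arbitrary polynomial drift of degree $\gamma+1$, stabilized by the rank one noise $K\langle x\rangle^{\gamma/2}x\,dW$ with $K$ large.

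\paragraph{Population dynamics.} The model of \cite{MMR} on $(0,\infty)^d$ is
\[
dX^i_t=X^i_t\Big[\Big(r_i+\sum_ja_{ij}X^j_t\Big)dt+\sum_js_{ij}X^j_t\,dW_t\Big],\qquad s_{ii}>0,\quad s_{ij}\ge0,
\]
with arbitrary real $r_i$ and $a_{ij}$. Take $\ell=\frac12\operatorname{diag}(x)$, $\Lambda=1+|x|^2$ and $V=1+\sum_ix_i^p$ with $0<p<1$. Then $LV\le C(1+|x|)V-c\sum_ix_i^{p+2}$, and \eqref{rate2} holds for all parameters.

\paragraph{The $3/2$ stochastic volatility model.} Let
\[
dY_t=-\tfrac12v_t\,dt+\sqrt{v_t}\,dW'_t,\qquad dv_t=(B_1v_t-B_2v_t^2)\,dt+\sigma v_t^{3/2}dW_t,
\]
with $B_2>-\sigma^2/2$ and any correlation between $W$ and $W'$. Take $\ell=\operatorname{diag}(1,v/2)$, $\Lambda=1+v$ and $V=1+v^p$ with $0<p<p_*$. Then \eqref{rate2} holds for bounded Lipschitz functions of the log-price $Y$, such as put payoffs.

\section{Analysis of the backward Kolmogorov PDE related to \eqref{sde}}\label{sec:pde}

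Throughout this section we assume \ref{H1}, \ref{H2} and \ref{H3}. By \eqref{expmom}, the function
\[
u(t,x)=\EE\big[f(X^x_{T-t});\,T-t<\zeta\big]
\]
is well defined and satisfies $|u(t,x)|\le e^{C_0T}V(x)$. It solves $\partial_tu+Lu=0$ in the mean value sense: by the strong Markov property, for every stopping time $R\le T-t$,
\begin{equation}\label{mv}
u(t,x)=\EE\big[u(t+R,X^x_R);\,R<\zeta\big].
\end{equation}
The two estimates we need are the following.

\begin{prop}\label{prop:holder}
For $x\in D$, $z\in B$ and $0\le t\le t'\le T$,
\[
|u(t',\chi_x(z))-u(t,x)|\le C\,V(x)\Big(|z|+\sqrt{\Lambda(x)(t'-t)}\Big)^\eta .
\]
\end{prop}

\begin{prop}\label{prop:local}
Let $x\in D$, $0\le t<T$ and $\mu=\min\{1/\Lambda(x),\,T-t\}$. For $0<h\le c\mu$,
\[
\big|\EE\big[u(t+h,\Phi_h(x,\omega))\big]-u(t,x)\big|\le C\,V(x)\,(\mu\Lambda(x))^{\eta/2}\,(h/\mu)^{k+1}.
\]
\end{prop}

\subsection{Main lines for the proof of Proposition \ref{prop:local}}

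Up to an error $O(h^{(n+1)/2})$, both the diffusion and the scheme are given by the same function of the signature of their driving path, truncated at weight $n$. We can take $n$ so large that this error is negligible even after being raised to the power $\eta$. Comparisons of this kind, for Lipschitz functions, go back to Kusuoka \cite{Kus}.

It remains to study $u$ as a function of the truncated signature, which lives in a nilpotent group. On this group the lifted operator is hypoelliptic, however degenerate $L$ may be. This is the lifting idea of Rothschild and Stein \cite{RS}, although here the lift is only approximate and no bracket condition holds. At every small scale, the lifted function is very close to a solution of the lifted equation, and hence to a polynomial. An argument of Campanato \cite{Cam} then gives a single Taylor polynomial, which the cubature integrates exactly.

\subsection{Proof of Proposition \ref{prop:holder}}

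First let $t'=t$. By \ref{H2}, $V\circ\chi_x$ is comparable to $V(x)$ on $B$. So we may assume $|z|<c_0$. Let $y=\chi_x(z)$ and $R=S\wedge(T-t)$, with the notation of Lemma \ref{lem:two}. By \eqref{mv},
\[
u(t,y)-u(t,x)=\EE\big[u(t+R,X^y_R)-u(t+R,X^x_R);\,R<\zeta^x\big].
\]
If $R=S$, the difference inside is at most $CV(X^x_R)$, and $|Z_R|=c_0$. If $R=T-t$, it is at most $V(X^x_R)|Z_R|^\theta$, by \ref{H3}. In both cases it is at most $C|Z_R|^\eta V(X^x_R)$, and Lemma \ref{lem:two}(ii) gives the bound $CV(x)|z|^\eta$.

Now let $z=0$ and $r=\Lambda(x)(t'-t)$. We may assume $r\le1$. Let $R$ be the minimum of $t'-t$ and the exit time of $X^x$ from $\chi_x(\frac12B)$, and write $X^x_R=\chi_x(\xi)$. The local coordinates show that $\EE|\xi|^2\le Cr$. We have
\[
|u(t+R,X^x_R)-u(t',x)|\le CV(x)|\xi|^\eta .
\]
Indeed, this follows from the first part if $R=t'-t$, and otherwise $|\xi|=\frac12$. By \eqref{mv}, $|u(t,x)-u(t',x)|\le CV(x)r^{\eta/2}$. The triangle inequality concludes the proof.\qed

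\subsection{Taylor expansion along the driving vector fields}\label{sec:taylor}

In this subsection, $A_0,\dots,A_m$ are vector fields on $\RR^d$ that are bounded together with all their derivatives, and $\Xt^y$ is the associated diffusion. We consider a continuous function $w:[0,1]\times\RR^d\to\RR$ such that
\begin{gather}
|w|\le1,\qquad |w(s,y)-w(s,y')|\le|y-y'|^\eta,\label{w1}\\
\big|w(s,y)-\EE[w(s+r,\Xt^y_r)]\big|\le c_p\,r^p\qquad\text{for all }p\ge1,\ \ |y|\le\tfrac14,\ \ 0\le s\le s+r\le1.\label{w2}
\end{gather}
Constants depend on the fields and on $w$ only through the $C^j$ norms of the fields and the numbers $c_p$.

\subsubsection{Preliminary estimates}

Set $\nu=2k+2$ and fix an integer $n$ with $n\eta\ge2\nu+2$. Let $G$ be the group of signatures truncated at weight $n$. Its Lie algebra is the free nilpotent Lie algebra generated by an element $e_0$ of weight two and elements $e_1,\dots,e_m$ of weight one, truncated at weight $n$. By Chen's identity, concatenation of paths corresponds to multiplication in $G$.

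We use exponential coordinates $(g_a)$ in a basis formed by the $e_i$ and some of their iterated brackets. The coordinate $g_a$ has a weight $w_a$, and degrees of polynomials on $G$ are counted with these weights. The dilation $\delta_r$ multiplies $g_a$ by $r^{w_a}$, and we set $|g|=\max_a|g_a|^{1/w_a}$. The coordinate $g_0$ along $e_0$ is additive, and it equals $s$ at $\bS_s$. The variable $\bS_s$ has the law of $\delta_{\sqrt s}\bS_1$, and $|\bS_1|$ has moments of all orders.

Define
\[
\Tay(g,y)=\sum_{\|I\|\le n}\langle g,I\rangle\,(A_I\,\mathrm{id})(y),\qquad g\in G,\ y\in\RR^d .
\]
We use the following two standard remainder estimates; see \cite{LV} or \cite[Section 2]{CL}. First, let $\psi$ be a path with $\psi^0$ of variation at most $R^2$ and $\psi^1,\dots,\psi^m$ of variation at most $R$. Then the time-one flow $\Psi_\psi$ of $dy=\sum_iA_i(y)\,d\psi^i$ satisfies
\begin{equation}\label{T1}
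|\Psi_\psi(y)-\Tay(S(\psi),y)|\le CR^{n+1}(1+R).
\end{equation}
Second, for $s\le1$,
\begin{equation}\label{T2}
\big\|\Xt^y_s-\Tay(\bS_s,y)\big\|_{L^2}\le Cs^{(n+1)/2}.
\end{equation}
It follows from \eqref{T1} that
\begin{equation}\label{T3}
\big|\Tay(g',\Tay(g,y))-\Tay(gg',y)\big|\le CR^{n+1}(1+R)^{n+1},\qquad R=|g|+|g'| .
\end{equation}
Indeed, by Chow's theorem \cite[Chapter 7]{FV}, every element of a compact subset of $G$ is the signature of a path of bounded length. After dilation, $g$ and $g'$ are therefore the signatures of paths $\psi$ and $\psi'$ as above, with $CR$ in place of $R$. We apply \eqref{T1} to $\psi$, to $\psi'$ and to their concatenation, whose flow is $\Psi_{\psi'}\circ\Psi_\psi$. Since $\Tay(g',\cdot)$ has Lipschitz constant at most $C(1+R)^n$, we get \eqref{T3}.

Let $\Omega_\rho=\{g\in G:\ |g|\le\rho,\ g_0\ge0\}$. The following lemma is proved in Appendix \ref{app:A}.

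\begin{lem}\label{lem:camp}
Let $|F|\le1$ on $\Omega_{\rho_0}$, where $\rho_0\le1$. Suppose that for each $\rho\le\rho_0$ there is a polynomial $\pi_\rho$ of degree less than $2\nu+2$ with $|F-\pi_\rho|\le C_1\rho^{\nu+1}$ on $\Omega_\rho$. Then there is a polynomial $\pi$ of degree less than $\nu$, with coefficients bounded by $C$, such that $|F(g)-\pi(g)|\le C|g|^\nu$ on $\Omega_{\rho_0}$. The constant $C$ depends only on $G$, $\nu$, $\rho_0$ and $C_1$.
\end{lem}

\subsubsection{The expansion}

\begin{lem}\label{lem:key}
Assume \eqref{w1} and \eqref{w2}, and set $F(g)=w(g_0,\Tay(g,0))$ for $0\le g_0\le1$. There is a polynomial $\pi$ on $G$, of degree at most $2k+1$, such that
\[
|F(g)-\pi(g)|\le C|g|^{2k+2}\qquad\text{for all $g$ with }0\le g_0\le1 .
\]
\end{lem}

\begin{proof}
\emph{Step 1: exact solutions on the group.} Let $E_0,\dots,E_m$ be the left-invariant vector fields on $G$ associated with $e_0,\dots,e_m$. The generator of $(g\bS_s)_{s\ge0}$ is
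\[
\mathcal H=E_0+\tfrac12\sum_{i=1}^mE_i^2 .
\]
For $0<r\le\frac12$, define
\[
F_r(g)=\EE\big[\phi(g\,\bS_{r^2-g_0})\big]\quad\text{for }g_0<r^2,\qquad\text{where }\phi(g)=w(r^2,\Tay(g,0)).
\]
The function $F_r$ is continuous and bounded by $1$. We claim that $\mathcal HF_r=0$ in the sense of distributions. If $\phi$ were smooth and compactly supported, then $v(s,g)=\EE[\phi(g\bS_s)]$ would be a smooth solution of $\partial_sv=\mathcal Hv$. Since $E_0g_0=1$ and $E_ig_0=0$ for $i\ge1$, the function $v(r^2-g_0,g)$ would be annihilated by $\mathcal H$. The claim follows by bounded pointwise approximation of $\phi$.

The fields $E_0,\dots,E_m$ generate the Lie algebra of $G$. By H\"ormander's theorem \cite{Hor}, every distribution solution of $\mathcal Hv=0$ is therefore smooth. The bounded continuous solutions on $\{|g|<1\}$ form a Banach space for the supremum norm. By the closed graph theorem, each of their derivatives is bounded on $\{|g|\le\frac12\}$ by a constant times this norm.

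As $\mathcal H$ is homogeneous under dilations, this applies to $F_r\circ\delta_r$. Taylor's formula then gives a polynomial $Q_r$ of degree less than $2\nu+2$ such that
\begin{equation}\label{Qr}
|F_r(g)-Q_r(g)|\le C\,(|g|/r)^{2\nu+2},\qquad |g|\le r/2 .
\end{equation}

\emph{Step 2: comparison with $F$.} Let $g\in\Omega_{r^2}$, and set $y=\Tay(g,0)$ and $s=r^2-g_0\in(0,r^2]$. There is $r_0\in(0,\frac12]$ such that $|y|\le\frac14$ whenever $r\le r_0$. By \eqref{w2},
\[
\big|F(g)-\EE[w(r^2,\Xt^y_s)]\big|\le Cr^{2\nu+2}.
\]
By \eqref{T2} and \eqref{T3}, $\EE|\Xt^y_s-\Tay(g\bS_s,0)|\le Cr^{n+1}$. Using \eqref{w1} and Jensen's inequality, we obtain
\[
|F(g)-F_r(g)|\le Cr^{2\nu+2}+Cr^{(n+1)\eta}\le Cr^{2\nu+2}.
\]

\emph{Step 3: conclusion.} Put $\rho=r^2$. Together with \eqref{Qr}, the last estimate gives $|F-Q_r|\le C\rho^{\nu+1}$ on $\Omega_\rho$, for all $\rho\le r_0^2$. Lemma \ref{lem:camp} provides $\pi$ and the required bound for $|g|\le r_0^2$. For $|g|>r_0^2$ the bound is immediate, because $F$ and the coefficients of $\pi$ are bounded.
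\end{proof}

\begin{lem}\label{lem:onestep}
Assume \eqref{w1} and \eqref{w2}. For $h\le1$, we have $\big|\EE[w(h,\Phi_h(0,\omega))]-w(0,0)\big|\le Ch^{k+1}$.
\end{lem}

\begin{proof}
Let $\Gamma=\delta_{\sqrt h}S(\omega)$, so that $\Gamma_0=h$ and $|\Gamma|\le C\sqrt h$. By \eqref{w1} and \eqref{T1},
\[
\EE[w(h,\Phi_h(0,\omega))]=\EE[F(\Gamma)]+O(h^{k+1}).
\]
This remains true for the Runge--Kutta version, since $(q+1)\eta/2\ge k+1$. In the same way, \eqref{w1}, \eqref{w2} and \eqref{T2} give
\[
w(0,0)=\EE[F(\bS_h)]+O(h^{k+1}).
\]
By the shuffle identity, a polynomial on $G$ of degree at most $2k+1$ is a linear combination of the functions $\langle g,I\rangle$ with $\|I\|\le2k+1$. Hence $\EE[\pi(\Gamma)]=\EE[\pi(\bS_h)]$, and Lemma \ref{lem:key} yields
\[
\big|\EE[F(\Gamma)]-\EE[F(\bS_h)]\big|\le C\,\EE\big[|\Gamma|^{2k+2}+|\bS_h|^{2k+2}\big]\le Ch^{k+1}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}

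We use the coordinates \eqref{loc}, with $\varrho=\sqrt{\mu\Lambda(x)}$. Fix a smooth cutoff $\psi$ that equals $1$ near $\frac12B$ and is supported in the interior of $B$. Multiply the rescaled Stratonovich fields by $\psi$ and extend them by zero. Their $C^j$ norms are bounded independently of $t$ and $x$. Since $\mu\le T-t$, we may define, for $s\in[0,1]$,
\[
w(s,z)=\psi(z)\,\frac{u(t+\mu s,\chi_x(\varrho z))-u(t,x)}{C_2\,V(x)\,\varrho^\eta}.
\]
We apply Proposition \ref{prop:holder} at the points $y\in\chi_x(B)$. At these points $V(y)/V(x)$, $\Lambda(y)/\Lambda(x)$ and $\ell(y)^{-1}\ell(x)$ are uniformly bounded. It follows that $w$ is continuous and satisfies \eqref{w1}, for a suitable constant $C_2$.

The rescaled solution has the same law as $\Xt$ up to the exit time from $\frac12B$. Starting from $|y|\le\frac14$, this exit occurs before time $r$ with probability at most $C_pr^p$, for every $p$, by the Burkholder--Davis--Gundy inequality. So \eqref{mv} implies \eqref{w2}.

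If $h/\mu$ is small, the step of the scheme takes place in $\frac12B$ and is not affected by the cutoff. Lemma \ref{lem:onestep}, applied with step $h/\mu$, gives the result.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Write $u_j=u(t_j,\Xb_j)$ and $\mu_j=\min\{1/\Lambda_j,\tau_j\}$. By \eqref{small}, $h_j\le\sqrt\eps\,\mu_j$ for $j<N$. Proposition \ref{prop:local} therefore applies when $\eps$ is small, and gives on $\{j<N\}$
\[
\big|\EE[u_{j+1}|\mathcal F_j]-u_j\big|\le C\,V(\Xb_j)\,(\mu_j\Lambda_j)^{\eta/2}\,(h_j/\mu_j)^{k+1}.
\]
If $\mu_j=1/\Lambda_j$, the right-hand side is at most $C\eps^kU_jh_j\Lambda_j$, because $V\le U$. If $\mu_j=\tau_j$, it is at most
\[
C\,U_j\,\tau_j^{\eta/2}\,\frac{h_j}{\tau_j}\Big(\eps\log^2\frac{eT}{\tau_j}\Big)^k\le C\eps^k\,U_j\,h_j\,\tau_j^{\eta/4-1}.
\]
Summing over $j<N\wedge M$ and using \eqref{sum}, we obtain
\begin{equation}\label{tele}
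\big|\EE[u_{N\wedge M}]-u(0,x)\big|\le C\,U(x)\,\eps^k .
\end{equation}

It remains to compare $u_{N\wedge M}$ with the output of the scheme. On $\{N\le M\}$ we have $\tau_N\le eT\exp(-\eps^{-1/4})$. Proposition \ref{prop:holder} then gives
\[
|u_N-f(\Xb_N)|\le C\,U_N\,\tau_N^{\eta/2}\le C\,U_N\,\eps^k .
\]
On $\{N>M\}$ we have $|u_M|\le CU_M$. Combining these bounds with \eqref{tele}, \eqref{sum} and \eqref{tail} proves \eqref{rate}.

Now suppose that $\inf V>0$. Then \eqref{tail} gives $\PP(N>M)\le CU(x)e^{-\kappa\eps M/4}$. Hence $N<\infty$ almost surely and $\EE[N]\le CU(x)/\eps$. By \eqref{sum} and dominated convergence, we may let $M\to\infty$ in \eqref{rate}. Taking for $f$ the constant $\inf V$ and letting $\eps\to0$ shows that $\PP(T<\zeta)=1$. Since $T$ is arbitrary, $\zeta=\infty$ almost surely, and \eqref{rate2} follows.\qed

\appendix

\section{Proof of Lemmas \ref{lem:two} and \ref{lem:camp}}\label{app:A}

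\paragraph{Proof of Lemma \ref{lem:two}.} By \ref{H1} and \ref{H2}, the quantities $|L\log\Lambda|$, $|\sigma^\top\nabla\log\Lambda|^2$ and $|\sigma^\top\nabla\log V|^2$ are at most $C\Lambda$. Hence $LU/U\le LV/V+C\eta\Lambda$ for $\eta\le1$. This gives (i) for small $\eta$.

For (ii), write $X=X^x$ and $Y=X^y$. Before time $S$ we have $Y_t=\chi_{X_t}(Z_t)$, and also $X_t=\chi_{Y_t}(Z'_t)$ with $Z'_t=-\ell(Y_t)^{-1}\ell(X_t)Z_t$. By \ref{H1}, $|Z'_t|\le1$ if $c_0$ is small. For a compact set $\mathcal K\subset D$, the set $\bigcup_{x'\in\mathcal K}\chi_{x'}(B)$ is a compact subset of $D$. So, before $S$, one process stays in a compact subset of $D$ as long as the other does. It follows that $\zeta^x=\zeta^y$ on $\{S=\infty\}$. On $\{S<\infty\}$, both lifetimes exceed $S$. Thus the two events coincide.

To compute the local characteristics of $Z$ at a time when $X_t=x'$, we use the affine chart $\chi_{x'}$. If $\xi$ and $\xi'$ are the coordinates of $X$ and $Y$ in this chart, then
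\[
Z=\mathsf m(\xi)(\xi'-\xi),\qquad \mathsf m=(\ell\circ\chi_{x'})^{-1}\ell(x').
\]
Both $\xi$ and $\xi'$ solve the equation with coefficients $\Lambda(x')b_{x'}$ and $\sqrt{\Lambda(x')}\sigma_{x'}$. At the time considered, $\xi=0$ and $\xi'=Z$. By It\^o's formula and \ref{H1}, the drift of $Z$ is at most $C\Lambda(X_t)|Z_t|$ in norm, and its diffusion coefficient is at most $C\sqrt{\Lambda(X_t)}|Z_t|$.

For $\delta>0$, let $\phi_t=(\delta^2+|Z_t|^2)^{\eta/2}$. The drift of $\phi$ is then at most $C\eta\Lambda\phi$, and its diffusion coefficient is at most $C\eta\sqrt\Lambda\phi$, with $C$ independent of $\delta$ and $\eta$. The drift of $\phi_tV(X_t)$ is therefore at most
\[
\big(C_0-\kappa\Lambda(X_t)+C\eta\Lambda(X_t)\big)\,\phi_tV(X_t).
\]
Choose $\eta$ with $C\eta\le\kappa$. Then $e^{-C_0t}\phi_tV(X_t)$ is a nonnegative local supermartingale up to $S\wedge\zeta^x\wedge\zeta^y$. We conclude by localization and Fatou's lemma, and then let $\delta\to0$.\qed

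\paragraph{Proof of Lemma \ref{lem:camp}.} Let $\rho_j=2^{-j}\rho_0$. Fix a monomial of degree $l<2\nu+2$, and let $a_j$ be its coefficient in $\pi_{\rho_j}$. The set $\Omega_1$ has nonempty interior, so the supremum over $\Omega_1$ is a norm on the finite-dimensional space of polynomials of degree less than $2\nu+2$. We have $|\pi_{\rho_{j+1}}-\pi_{\rho_j}|\le2C_1\rho_j^{\nu+1}$ on $\Omega_{\rho_{j+1}}$. By dilation and equivalence of norms,
\[
|a_0|\le C,\qquad |a_{j+1}-a_j|\le C\rho_j^{\nu+1-l}.
\]
If $l<\nu$, then $a_j$ converges to a limit $a$ with $|a|\le C$ and $|a_j-a|\le C\rho_j^{\nu+1-l}$. If $l\ge\nu$, then
\[
|a_j|\le C+C\sum_{i<j}\rho_i\,\rho_i^{\nu-l}\le C\rho_j^{\nu-l}.
\]
Let $\pi$ be the polynomial formed by the monomials of degree less than $\nu$, with the limiting coefficients. Then $|\pi_{\rho_j}-\pi|\le C\rho_j^\nu$ on $\Omega_{\rho_j}$. Hence $|F-\pi|\le C\rho_j^\nu$ on $\Omega_{\rho_j}$ for every $j$, which is the claim.\qed

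\section{Proof of Proposition \ref{prop:lower}}\label{app:B}

The construction creates a small error and then amplifies it on a rare event. This mechanism is that of \cite{HHJ,MY}.

\paragraph{The rare event.} Let $v$ be either the second component of \eqref{ex} or the continuous interpolation of its Euler scheme. In the second case, we continue the last step up to time $2$. In both cases $dv_t=-v_{\underline t}\,dt+dW_t$, where $\underline t$ is either $t$ or the last grid point before $t$. For $\lambda\ge2$, let
\[
\mathcal E_\lambda=\Big\{\sup_{t\le2}|v_t-\lambda t|<1\Big\}.
\]
On this event the Euler scheme has finitely many steps, and $v_t\ge\lambda/2$ for $t\in[1,2]$. We claim that
\begin{equation}\label{tube}
\PP(\mathcal E_\lambda)\ge c\,e^{-32\lambda^2}.
\end{equation}
Let $\vartheta_t=\lambda+v_{\underline t}$ until $|v_t-\lambda t|$ first reaches $1$, and $\vartheta_t=0$ afterwards. Then $|\vartheta|\le4\lambda$. Let $\mathbb Q$ have density $\mathcal Z=\exp(\int_0^2\vartheta\,dW-\frac12\int_0^2\vartheta^2dt)$. Under $\mathbb Q$, the process $v_t-\lambda t$ is a Brownian motion until it leaves $(-1,1)$. So $\mathbb Q(\mathcal E_\lambda)$ is a positive absolute constant. Since $\mathbb Q(\mathcal E_\lambda)^2\le\PP(\mathcal E_\lambda)\,\EE[\mathcal Z^2]$ and $\EE[\mathcal Z^2]\le e^{32\lambda^2}$, the claim follows.

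When $g=0$, the exact solution is $y_t=\varphi(t)$, and $\EE[f(X_T)]=0$.

\paragraph{Proof of (i).} Let $z_j=\varphi(t_j)-\overline y_j$ be the error of the Euler scheme in the third component, and let $a_j=K\langle\overline v_j\rangle^2$. Since $\frac12\le\varphi''\le1$ on $[0,2]$,
\[
z_0=0,\qquad z_{j+1}=z_j+h_ja_j\sin z_j+r_j,\qquad \tfrac14h_j^2\le r_j\le\tfrac12h_j^2 .
\]
For small $\eps$ we have $h_ja_j\le K\eps\le1$. Also $h_0=\eps$ and $\sum_jr_j\le\eps$. The map $z\mapsto z+h_ja_j\sin z$ is increasing and fixes $0$ and $\pi$. Therefore $z_1\ge\eps^2/4$ and $0\le z_j\le\pi+\eps$, and once $z_j\ge\pi/2$ this remains true. As long as $z_j\le\pi/2$,
\[
z_{j+1}\ge z_j\big(1+\tfrac2\pi h_ja_j\big)\ge z_j\exp(h_ja_j/\pi).
\]
On $\mathcal E_\lambda$, the steps with $t_j\ge1$ have total length at least $\frac12$, and $a_j\ge K\lambda^2/4$ on each of them. Choose $\lambda^2=\frac{8\pi}K\log(8/\eps^2)$. If $z_j$ stayed below $\pi/2$, we would get $z_N\ge2$, a contradiction. So $z_N\in[\pi/2,\pi+\eps]$ on $\mathcal E_\lambda$. Since $t_N\to2$ as $\eps\to0$, it follows that $f(\Xb_N)\ge\frac14$ on this event for small $\eps$. As $f\ge0$, \eqref{tube} gives
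\[
\EE[f(\Xb_N);\,N<\infty]\ge c\,\eps^{512\pi/K}.
\]

\paragraph{Proof of (ii).} Let $g\ge0$ with $\delta=\int g\in(0,1]$. The difference $z_t=y_t-\varphi(t)$ solves
\[
\dot z_t=g(t)+\langle v_t\rangle^{2/\beta}\sin z_t,\qquad z_0=0 .
\]
It stays in $[0,\pi+1]$, and once it reaches $\pi/2$ it stays above $\pi/2$. If it does not reach $\pi/2$ by time $2$, then $z_1\ge\delta$, and on $\mathcal E_\lambda$
\[
z_2\ge\delta\exp\big(\tfrac2\pi(\lambda/2)^{2/\beta}\big).
\]
This is impossible when $\frac2\pi(\lambda/2)^{2/\beta}=\log(2/\delta)$. For this $\lambda$, we thus have $f(X_T)\ge\frac12$ on $\mathcal E_\lambda$. By \eqref{tube}, for small $\delta$,
\begin{equation}\label{amp}
\EE[f(X_T)]\ge c\exp\big(-C\log^\beta(2/\delta)\big).
\end{equation}

We now use the classical argument of Bakhvalov \cite{Bak}. Fix a smooth $\psi\ge0$, supported in $(0,1)$, with integral one. Let $\mathcal G$ consist of $0$ and the functions
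\[
g_{n,i}(s)=n^{-\log\log n}\,\psi(2ns-i),\qquad n\ge16,\quad 0\le i<2n .
\]
This set is bounded in every $C^j$. We have $\int g_{n,i}=\frac12n^{-1-\log\log n}$. Since $\beta<1$, \eqref{amp} shows that $\EE[f(X_T)]\ge n^{-o(1)}$ for $g=g_{n,i}$, uniformly in $i$.

Run the algorithm on $g=0$. The $2n$ functions $g_{n,i}$ have disjoint supports, and the algorithm uses at most $n$ points on average. So there is an $i$ such that, with probability at least $\frac12$, no evaluation point has its first coordinate in the support of $g_{n,i}$. On this event the outputs for $g=0$ and $g=g_{n,i}$ agree. The two mean absolute errors therefore add up to at least $\frac12n^{-o(1)}$.\qed

\small
\begin{thebibliography}{99}

\bibitem{Alf} A.~Alfonsi. High order discretization schemes for the CIR process: application to affine term structure and Heston models. \emph{Math. Comp.}, 79:209--237, 2010.

\bibitem{Anc} A.~Ancona. On strong barriers and an inequality of Hardy for domains in $\RR^n$. \emph{J. London Math. Soc.}, 34:274--290, 1986.

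\bibitem{Bak} N.~S. Bakhvalov. On the approximate calculation of multiple integrals. \emph{J. Complexity}, 31:502--516, 2015. Russian original, 1959.

\bibitem{BJM} M.~Bossy, J.-F. Jabir, and K.~Mart\'inez. On the weak convergence rate of an exponential Euler scheme for SDEs governed by coefficients with superlinear growth. \emph{Bernoulli}, 27:312--347, 2021. Numbering as in arXiv:1904.09441.

\bibitem{Cam} S.~Campanato. Propriet\`a di una famiglia di spazi funzionali. \emph{Ann. Scuola Norm. Sup. Pisa}, 18:137--160, 1964.

\bibitem{CL} T.~Cass and C.~Litterer. On the error estimate for cubature on Wiener space. arXiv:1105.3996.

\bibitem{CHJ} S.~Cox, M.~Hutzenthaler, and A.~Jentzen. Local Lipschitz continuity in the initial value and strong completeness for nonlinear stochastic differential equations. arXiv:1309.5595.

\bibitem{DTV} P.~D\"orsek, J.~Teichmann, and D.~Velu\v{s}\v{c}ek. Cubature methods for stochastic (partial) differential equations in weighted spaces. arXiv:1201.4024.

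\bibitem{FG} W.~Fang and M.~B. Giles. Adaptive Euler--Maruyama method for SDEs with nonglobally Lipschitz drift. \emph{Ann. Appl. Probab.}, 30:526--560, 2020.

\bibitem{FV} P.~Friz and N.~Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{HHJ} M.~Hairer, M.~Hutzenthaler, and A.~Jentzen. Loss of regularity for Kolmogorov equations. \emph{Ann. Probab.}, 43:468--527, 2015.

\bibitem{HT} Y.~Hamaguchi and D.~Taguchi. A generalized coupling approach for the weak approximation of stochastic functional differential equations. arXiv:2412.18523.

\bibitem{Hor} L.~H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.}, 119:147--171, 1967.

\bibitem{HJ} M.~Hutzenthaler and A.~Jentzen. On a perturbation theory and on strong convergence rates for stochastic ordinary and partial differential equations with nonglobally monotone coefficients. \emph{Ann. Probab.}, 48:53--93, 2020.

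\bibitem{HJK} M.~Hutzenthaler, A.~Jentzen, and P.~Kloeden. Strong and weak divergence in finite time of Euler's method for stochastic differential equations with non-globally Lipschitz continuous coefficients. \emph{Proc. R. Soc. A}, 467:1563--1576, 2011.

\bibitem{J} T.~Johnston. Ignoring blow-ups for approximations. arXiv:2611.08208.

\bibitem{JM} T.~Johnston and P.~Monmarch\'e. A Lyapunov-tamed Euler method for singular SDEs. arXiv:2601.16878.

\bibitem{KL} C.~Kelly and G.~Lord. Adaptive Euler methods for stochastic systems with non-globally Lipschitz coefficients. arXiv:1805.11137.

\bibitem{Kus} S.~Kusuoka. Approximation of expectation of diffusion processes based on Lie algebra and Malliavin calculus. \emph{Adv. Math. Econ.}, 6:69--83, 2004.

\bibitem{LMS} H.~Lamba, J.~Mattingly, and A.~Stuart. An adaptive Euler--Maruyama scheme for SDEs: convergence and stability. \emph{IMA J. Numer. Anal.}, 27:479--506, 2007.

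\bibitem{Li} X.-M. Li. Strong $p$-completeness of stochastic differential equations and the existence of smooth flows on noncompact manifolds. \emph{Probab. Theory Related Fields}, 100:485--511, 1994.

\bibitem{LV} T.~Lyons and N.~Victoir. Cubature on Wiener space. \emph{Proc. R. Soc. A}, 460:169--198, 2004.

\bibitem{MMR} X.~Mao, G.~Marion, and E.~Renshaw. Environmental Brownian noise suppresses explosions in population dynamics. \emph{Stochastic Process. Appl.}, 97:95--110, 2002.

\bibitem{MT} G.~Milstein and M.~Tretyakov. Numerical integration of stochastic differential equations with nonglobally Lipschitz coefficients. \emph{SIAM J. Numer. Anal.}, 43:1139--1154, 2005.

\bibitem{MY} T.~M\"uller-Gronbach and L.~Yaroslavtseva. On hard quadrature problems for marginal distributions of SDEs with bounded smooth coefficients. arXiv:1603.08686.

\bibitem{NV} S.~Ninomiya and N.~Victoir. Weak approximation of stochastic differential equations and application to derivative pricing. \emph{Appl. Math. Finance}, 15:107--121, 2008.

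\bibitem{RS} L.~P. Rothschild and E.~M. Stein. Hypoelliptic differential operators and nilpotent groups. \emph{Acta Math.}, 137:247--320, 1976.

\bibitem{WZZ} X.~Wang, Y.~Zhao, and Z.~Zhang. Weak error analysis for strong approximation schemes of SDEs with super-linear coefficients. arXiv:2112.15102.

\bibitem{WLCL} X.~Wen, G.~Li, Y.~Cui, and X.~Li. An explicit adaptive time-stepping scheme for superlinear stochastic diffusion systems. arXiv:2602.06491.

\bibitem{ZWZ} Y.~Zhao, X.~Wang, and Z.~Zhang. Weak error analysis for strong approximation schemes of SDEs with super-linear coefficients II: finite moments and higher-order schemes. arXiv:2406.14065.

\end{thebibliography}
\end{document}
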